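# Optimal bounds on the entanglement of superpositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the closure of the set of entanglement entropies that two bipartite pure states and their superposition can have. It is described by three triangle conditions, which give the best possible dimension-independent upper and lower bounds. For superpositions of $n$ states of $N$ parties we bound the q-squashed entanglement. This bound is optimal for equal superpositions of orthogonal states, and it settles a constant left undetermined by Gour and Roy. We also sharpen both bounds of Song, Liu and Chen on the geometric measure.

---

Linden, Popescu and Smolin [1] asked how the entanglement of a superposition is constrained by that of its terms, and gave an upper bound for the entropy of entanglement $E$. Gour [2] improved it and added a lower bound, and Gour and Roy [3] extended both to $n$ terms. Song, Liu and Chen [4] treated multipartite states with the geometric measure and the q-squashed entanglement. Their geometric bound underlies a later criterion for entangled subspaces [5]. Other measures were studied in Refs. [6,7], and Nanda and Wang [8] recently bounded $E$ using different data, the Rényi entropies of the terms. In terms of von Neumann entropies, the best bounds known to us are those of Refs. [2,3]. They are tight to leading order for large entanglement but are not exact. Here we improve the bounds of Ref. [4] for both measures and then solve the two-term bipartite problem exactly (Theorem 3).

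We start with the geometric measure. For a pure state of $N\ge2$ parties it is $E_g(\psi)=1-g(\psi)^2$, where $g(\psi)$ is the largest value of $|\langle\phi|\psi\rangle|$ over normalized product states $\phi$ [9]. Throughout, $\psi_1,\dots,\psi_n$ and $\Gamma=\sum_ia_i\psi_i$ are normalized vectors in finite dimension, and $\log=\log_2$. Put $g_i=g(\psi_i)$ and

$$\mathcal K=\Big\{z\in\mathbb C^n:\ |z_i|\le g_i,\ \ \Big|\sum_ix_iz_i\Big|\le\Big\|\sum_ix_i\psi_i\Big\|\ \text{ for all }x\in\mathbb C^n\Big\}.$$

This set depends only on the $g_i$ and the Gram matrix $G_{ij}=\langle\psi_i|\psi_j\rangle$.

**Theorem 1.** *The geometric measure of $\Gamma$ satisfies*

$$1-\max_{z\in\mathcal K}\Big|\sum_ia_iz_i\Big|^2\ \le\ E_g(\Gamma)\ \le\ 1-\max_j\ \min_{z\in\mathcal K,\ z_j=g_j}\Big|\sum_ia_iz_i\Big|^2. \tag{1}$$

*The lower bound is optimal given $G$ and lower bounds on the $E_g(\psi_i)$. For orthonormal terms with $\sum_ig_i^2\le1$, both bounds are optimal given the exact values $E_g(\psi_i)$.*

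Proof: Every product state $\phi$ gives a point $z_i=\langle\phi|\psi_i\rangle$ of $\mathcal K$. Taking $\phi$ optimal for $\Gamma$ gives the lower bound, and taking it optimal for $\psi_j$ gives the upper bound.

Conversely, let $z\in\mathcal K$. The matrix $G_{ij}-\bar z_iz_j$ is positive semidefinite. It is therefore the Gram matrix of vectors $y_i$ in the span of $n$ GHZ states of rank $D$, whose local supports are orthogonal to each other and to $|0\rangle$. The states $\psi_i'=z_i|0\rangle^{\otimes N}+y_i$ have Gram matrix $G$. A vector $\sum_l\lambda_l|l\rangle^{\otimes N}$ has $g=\max_l|\lambda_l|$, so as $D\to\infty$ we get $g(\psi_i')\to|z_i|$ and $g(\sum_ia_i\psi_i')\to|\sum_ia_iz_i|$. This proves the first claim of optimality. In the second case $\mathcal K$ is a polydisc, and both extrema in (1) are reached with all $|z_i|=g_i$. ∎

Dropping the second condition in $\mathcal K$ gives $E_g(\Gamma)\ge1-(\sum_i|a_i|g_i)^2$, which is the lower bound of Ref. [4]. The upper bound there comes from a weakened form of the same inequality.

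Example 1: Take two orthogonal states with $E_g=1/4$, and coefficients $\cos15^\circ$ and $\sin15^\circ$. The lower bound of Ref. [4] is zero, while (1) gives $E_g(\Gamma)\ge\sin^215^\circ$.

We turn to the q-squashed entanglement [10]. On pure states it is the sum of the $N$ single-party entropies, $E^{\rm q}_{\rm sq}(\psi)=\sum_kS(\rho_{A_k})$.

**Theorem 2.** *For all $t_1,\dots,t_n\in(0,1]$,*

$$E^{\rm q}_{\rm sq}(\Gamma)\le\Big(\sum_i|a_i|\sqrt{E^{\rm q}_{\rm sq}(\psi_i)-N\log t_i}\Big)^2+N\log\sum_it_i. \tag{2}$$

*The same holds for $E$ with $N$ replaced by $1$. For orthonormal terms with $|a_i|^2=1/n$, the bound with all $t_i=1$ is optimal for arbitrary values of the entanglement of the terms.*

Proof: Fix a party, with reduced states $\rho_i$ and $\rho_\Gamma$. Let $P_i(x)$ project onto the eigenvectors of $\rho_i$ with eigenvalue at least $2^{-x}/t_i$, and let $P(x)$ project onto the sum of the ranges of the $P_i(x)$. On the span of the supports of the $\rho_i$, let $H\ge0$ be the operator with spectral projections $P(x)$. This is an infimum in Olson's spectral order [11]. From $P\ge P_i$ and $\operatorname{rank}P\le\sum_i\operatorname{rank}P_i$ we get

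$$\operatorname{Tr}\rho_iH=\int_0^\infty\operatorname{Tr}\rho_i\,(1-P(x))\,dx\le S(\rho_i)-\log t_i,$$

$$\operatorname{Tr}2^{-H}=\ln2\int_0^\infty2^{-x}\operatorname{rank}P(x)\,dx\le\sum_it_i.$$

The Gibbs inequality gives $S(\rho_\Gamma)\le\|H^{1/2}\Gamma\|^2+\log\operatorname{Tr}2^{-H}$. The triangle inequality $\|H^{1/2}\Gamma\|\le\sum_i|a_i|\,\|H^{1/2}\psi_i\|$ then proves the claim for $E$. Summing over the parties with Minkowski's inequality proves (2).

For optimality we use a weak, highly entangled component, as in the examples of Ref. [1]. Given $\tau\in\mathbb R_{\ge0}^n$, let $M=(1-\tau\tau^T/\log D)^{1/2}$ and

$$\psi_i=\sum_{j=1}^nM_{ij}|j\rangle^{\otimes N}+\frac{\tau_i}{\sqrt{D\log D}}\sum_{l=n+1}^{n+D}|l\rangle^{\otimes N}.$$

These states are orthonormal. As $D\to\infty$, each single-party entropy tends to $\tau_i^2$ for $\psi_i$, and to $\log n+(\sum_i\tau_i)^2/n$ for $\sum_i\psi_i/\sqrt n$. ∎

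If $\sum_it_i=1$, the Cauchy–Schwarz inequality bounds the right side of (2) by $(\sum_i|a_i|^2/t_i)\sum_it_i[E^{\rm q}_{\rm sq}(\psi_i)-N\log t_i]$. This is Theorem 4 of Ref. [4], and its bipartite form is the bound of Refs. [2,3]. The choice $t_i=1/2$ lowers the term $n-2$ in the other upper bound of Ref. [3] to $\log(n/2)$. The lower bounds of Refs. [2–4] amount to applying the upper bound to one $\psi_k$, written in terms of $\Gamma$ and the remaining states, so (2) improves them too.

Example 2: With all $t_i=1$, every state in the span of orthonormal bipartite states satisfies

$$E(\Gamma)\le\sum_{i=1}^nE(\psi_i)+\log n.$$

Gour and Roy [3] proved this with $2(n-1)$ in place of $\log n$, and showed that the constant must be at least $\log n$. The optimal constant is therefore $\log n$.

We now come to the exact result for two terms. Absorbing phases into the states, write

$$\alpha_1\psi_1+\alpha_2\psi_2=\alpha_3\psi_3,\qquad\alpha_i>0. \tag{3}$$

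In the notation of Ref. [4], the $\alpha_i$ are $|a|$, $|b|$ and $\|a\psi_1+b\psi_2\|$. Call three nonnegative numbers a *triangle* if none exceeds the sum of the other two. If the triangle $(\alpha_i)$ is degenerate, the three states agree up to sign, so we exclude that case. Let $\mathcal E(C)=h_2\big(\tfrac12+\tfrac12\sqrt{1-C^2}\big)$, with $h_2$ the binary entropy. This is the entanglement of a two-qubit pure state of concurrence $|C|$ [12].

**Theorem 3.** *Consider the triples $(E(\psi_1),E(\psi_2),E(\psi_3))$ of bipartite states satisfying (3), in all finite dimensions. A point $(E_1,E_2,E_3)$ lies in the closure of this set if and only if there are $C_1,C_2,C_3\in[-1,1]$ with $\mathcal E(C_i)\le E_i$ such that*

$$\big(\alpha_i\sqrt{1+C_i}\big)_{i},\qquad\big(\alpha_i\sqrt{1-C_i}\big)_{i},\qquad\big(\alpha_i\sqrt{E_i-\mathcal E(C_i)}\big)_{i} \tag{4}$$

*are all triangles.*

Thus the optimal upper and lower bounds on $E(\psi_3)$ are the maximum (sign $+$) and the minimum (sign $-$) of

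$$\mathcal E(C_3)+\alpha_3^{-2}\Big(\alpha_1\sqrt{E_1-\mathcal E(C_1)}\pm\alpha_2\sqrt{E_2-\mathcal E(C_2)}\Big)^2$$

over the $C_i$ allowed by the first two triangles and by $\mathcal E(C_i)\le E_i$ for $i=1,2$. Those two triangles describe two qubits, for which concurrence bounds were given by Niset and Cerf [6]. The theorem says that higher dimensions add only the third triangle.

The statement does not depend on the base of the logarithm, so the proofs use natural logarithms. We identify bipartite vectors with matrices, use the Hilbert–Schmidt norm, and put $S(X)=-\operatorname{Tr}X^\dagger X\ln X^\dagger X$. Let $\mathcal M$ be the set of pairs of $d\times d$ matrices ($d\ge2$) with $\|U\|=\alpha_1$, $\|V\|=\alpha_2$ and $\|U+V\|=\alpha_3$. Such $U,V$ are linearly independent over $\mathbb R$, so the three constraints are regular and $\mathcal M$ is a compact manifold. The main work is the following lemma, proved after the theorem.

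**Lemma.** *Let $\Theta_1,\Theta_2$ be smooth, and let $(U,V)$ maximize $S(U+V)-\Theta_1(S(U))-\Theta_2(S(V))$ on $\mathcal M$. Suppose that $\Theta_1'=1/p$ and $\Theta_2'=1/q$ at this point, with $p,q>0$ and $p+q<1$. Then $U$ and $V$ are supported on a common subspace $\mathbb C^2\otimes\mathbb C^2$.*

Proof of Theorem 3: *Sufficiency.* By (4) there are complex numbers $P_i,Q_i,T_i$, each additive in the sense $P_1+P_2=P_3$, with

$$|P_i|^2=\tfrac12\alpha_i^2(1+C_i),\qquad|Q_i|^2=\tfrac12\alpha_i^2(1-C_i),\qquad|T_i|^2=\alpha_i^2(E_i-\mathcal E(C_i)).$$

The real $2\times2$ matrix $R_i$ of the map $v\mapsto(P_iv+Q_i\bar v)/\sqrt2$ has norm $\alpha_i$ and $2\det R_i=\alpha_i^2C_i$. Append to it, as direct summands, $D$ copies of the real matrix of $v\mapsto T_iv/\sqrt{2D\ln D}$. As $D\to\infty$, the appended norm tends to zero and its contribution to $S$ tends to $|T_i|^2$. Since $R_1,R_2$ are independent, we can restore the three norms exactly by replacing them with real linear combinations that tend to $R_1,R_2$. The entanglements then converge to $E_i$. All these states are real, so $\psi_1\perp\psi_2$ when $\alpha_3^2=\alpha_1^2+\alpha_2^2$.

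*Necessity.* The set defined by (4) is closed, so let $(E_i)$ be attained in dimension $d$. If $(\alpha_i\sqrt{E_i})$ is a triangle, take all $C_i=0$. Otherwise, since (3) is symmetric up to signs, we may assume $\alpha_3\sqrt{E_3}>\alpha_1\sqrt{E_1}+\alpha_2\sqrt{E_2}$.

Let $\Phi(X)=\|X\|^2E(X/\|X\|)$, which differs from $S(X)$ by a constant when $\|X\|$ is fixed. For $\kappa\ge1$, maximize

$$J=\Phi(U+V)+\big(1+\tfrac1\kappa\big)(\tau_1+\tau_2)^2-\tfrac1\kappa e^{\kappa[\Phi(U)+\tau_1^2-\alpha_1^2E_1]}-\tfrac1\kappa e^{\kappa[\Phi(V)+\tau_2^2-\alpha_2^2E_2]}$$

over $\mathcal M\times\mathbb R^2$. The maximum exists and is at least $\alpha_3^2E_3-2/\kappa$. Call the two exponentials at the maximizer $1/p$ and $1/q$. If $\tau\ne0$, stationarity in $\tau$ gives $(1+1/\kappa)(p+q)=1$. If $\tau=0$, the second derivative in the direction $(p,q)$ gives $(1+1/\kappa)(p+q)\le1$. In both cases $p+q<1$, so by the Lemma we may take $U,V$ to be $2\times2$.

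As $\kappa\to\infty$, the lower bound on $J$ keeps $\tau$ bounded and forces the square brackets to have nonpositive upper limits. A limit point therefore satisfies

$$\Phi(U)+\tau_1^2\le\alpha_1^2E_1,\qquad\Phi(V)+\tau_2^2\le\alpha_2^2E_2,\qquad\Phi(U+V)+(\tau_1+\tau_2)^2\ge\alpha_3^2E_3.$$

Choose a common phase so that $\det(U+V)\ge0$, and let $\alpha_i^2C_i$ be $2\operatorname{Re}\det$ of $U$, $V$ and $U+V$. The real quadratic forms $\|X\|^2\pm2\operatorname{Re}\det X$ are nonnegative, so the first two triples in (4) are triangles. We also have $\mathcal E(C_i)\le E_i$ for $i=1,2$, and

$$\alpha_3^2(E_3-\mathcal E(C_3))\le\Big(\alpha_1\sqrt{E_1-\mathcal E(C_1)}+\alpha_2\sqrt{E_2-\mathcal E(C_2)}\Big)^2. \tag{5}$$

Now replace each $C_i$ by $\theta C_i$ with $0\le\theta\le1$. The first two triangles persist, because the squared sides of triangles form a convex cone. Inequality (5) holds at $\theta=1$ and fails at $\theta=0$, so it is an equality for some $\theta$. There the third triple is a triangle as well. ∎

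Proof of the Lemma: We split the maximizer into blocks of size at most two. We then show that each block carries at least one of three "marks" and that no two blocks share a mark. Standard matrix facts used below are in Ref. [13].

*(i) Optimality conditions.* Put $X=U/p$, $Y=V/q$ and $Z=pX+qY$. For $\xi>0$ let $f_\xi(x)=x\ln(\xi/|x|)$, and let $F_\xi$ be its primitive with $F_\xi(0)=0$. These functions act on matrices through the singular values. The function $\operatorname{Tr}F_\xi(X)=\tfrac14[S(X)+(1+2\ln\xi)\|X\|^2]$ is $C^1$ with gradient $f_\xi(X)$. Lagrange multipliers for the three norms give $\xi,\eta,\zeta>0$ with

$$f_\xi(X)=f_\eta(Y)=f_\zeta(Z)=:W.$$

Equivalently, $L=\operatorname{Tr}F_\zeta(Z)-p\operatorname{Tr}F_\xi(X)-q\operatorname{Tr}F_\eta(Y)$ has zero gradient.

Call $(\delta X,\delta Y)$ *admissible* if each of $\delta X,\delta Y,\delta Z$ is real-orthogonal to $W$ and to its own matrix. Then

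$$L(X+\epsilon\,\delta X,\,Y+\epsilon\,\delta Y)\le L(X,Y)+o(\epsilon^2). \tag{6}$$

To see this, note that an $O(\epsilon^2)$ correction puts the line on $\mathcal M$, and changes $L$ by $o(\epsilon^2)$ because $\nabla L$ is continuous and vanishes at $(X,Y)$. On the corrected curve the entropies change by $o(\epsilon)$, so the objective changes by $4\Delta L+o(\epsilon^2)$. Each perturbation below is admissible.

We compute with the Hermitian dilation $\tilde X=\left(\begin{smallmatrix}0&X\\X^\dagger&0\end{smallmatrix}\right)$. In its eigenbasis, the second derivative of $\operatorname{Tr}F(\tilde X)=2\operatorname{Tr}F(X)$ is

$$\sum_{i,j}\frac{f(x_i)-f(x_j)}{x_i-x_j}\,|\delta\tilde X_{ij}|^2, \tag{7}$$

with $f'(x_i)$ when $x_i=x_j$. For singular $X$, the second-order expansion remains valid if $\delta\tilde X$ has no matrix elements within $\ker\tilde X$, since the eigenvalues leaving zero are then $O(\epsilon^2)$.

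*(ii) The case $W=0$.* Here the nonzero singular values of $X,Y,Z$ equal $\xi,\eta,\zeta$. Suppose $X=\xi\Omega$ with $\Omega$ a partial isometry of rank at least two. The Hermitian $H$ on its initial space have real dimension at least four, so some $H\ne0$ makes $(\Omega H,0)$ admissible.

Since $f_\xi'(\xi)=-1$, the term $\operatorname{Tr}F_\xi(X)$ falls by $\epsilon^2\|H\|^2/2+o(\epsilon^2)$. The singular values of $Z$ move by at most $p|\epsilon|\,\|H\|$ in Euclidean norm (Mirsky's inequality), and $F_\zeta\ge0$ near $0$. So $\operatorname{Tr}F_\zeta(Z)$ falls by at most $p^2\epsilon^2\|H\|^2/2+o(\epsilon^2)$. As $p>p^2$, this contradicts (6). Hence $X$, and likewise $Y$, has rank one, which proves the Lemma in this case. From now on $W\ne0$.

*(iii) Levels and pieces.* After local unitaries, $W\ge0$. Since $\tilde X$ commutes with $\tilde W=f_\xi(\tilde X)$, we have $XW=WX^\dagger$ and $X^\dagger W=WX$. Thus $X$, and likewise $Y$ and $Z$, is block diagonal over the eigenspaces of $W$, which we call *levels*. On a level $w>0$ the three matrices are Hermitian. The eigenvalues of $X$ there solve $f_\xi(x)=w$, so that

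$$\xi=|x|e^{w/x},\qquad f_\xi'(x)=w/x-1.$$

There is one negative root $x_-<-\xi$, which decreases with $w$. For $w\le\xi/e$ there are also a *small* and a *large* root, $0<x_s\le w\le x_l<\xi$, which increase and decrease with $w$ respectively. We use the same notation for $Y$ and $Z$. A double root counts as small for $X,Y$ and as large for $Z$.

Take $\delta X=K/p$ and $\delta Y=-K/q$, so that $\delta Z=0$, with $K$ anti-Hermitian on the range of $W$. Then (6) and (7) give

$$\sum_{i,j}\frac{(w_i+w_j)|K_{ij}|^2}{p(x_i+x_j)}+\sum_{i,j}\frac{(w_i+w_j)|K_{ij}|^2}{q(y_i+y_j)}\ge0, \tag{8}$$

each sum being taken in the corresponding eigenbasis. Note that $x_i+x_j<0$ exactly when $x_i$ or $x_j$ is negative. If $X$ and $Y$ had eigenvectors $u$ and $v$ with negative eigenvalues, then $K=i(uv^\dagger+vu^\dagger)$, with phases chosen so that $K\ne0$, would make both sums negative. So we may assume $Y>0$ on the range of $W$.

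We need an inertia identity, with $n_-$ the number of negative eigenvalues. *If $A$, $B$ and $A+B$ are invertible and self-adjoint and $A^{-1}+B^{-1}\ge0$, then*

$$n_-(A+B)=n_-(A)+n_-(B). \tag{9}$$

Indeed, the subspaces $\{(Ak,Bk)\}$ and $\{(k,-k)\}$ are complementary and orthogonal for the form $A^{-1}\oplus B^{-1}$. The form restricts to $A+B$ on the first and to $A^{-1}+B^{-1}$ on the second.

On an $m$-dimensional subspace of a positive level that is invariant under $X$ and $Y$, let $A(K)=p(XK+KX)$ and $B(K)=q(YK+KY)$. By (8) the identity applies. Since $n_-(B)=0$ and $n_-(A)=m^2-(m-n_-(X))^2$, it gives $n_-(Z)=n_-(X)$ on that subspace.

If $x_l$ occurs, then $Z>pX$ has an eigenvalue $z>px_l>pw$. If $x_-$ occurs, then $px_-<z_-<0$. The function $u\mapsto|u|e^{pw/u}$ increases with $|u|$ in both ranges, and equals $p\xi$ at $u=px$. Comparing with $\zeta=|z|e^{w/z}$ gives

$$x_l\text{ occurs}\ \Rightarrow\ p\xi<\zeta,\qquad x_-\text{ occurs}\ \Rightarrow\ p\xi>\zeta. \tag{10}$$

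Likewise $q\eta<\zeta$ if $y_l$ occurs on an invariant subspace where $X>0$.

By (10), the roots $x_l$ and $x_-$ cannot both occur, even on different levels. So $X$ and $Y$ each have at most two distinct eigenvalues per level. By the two-projection theorem [14], each positive level splits into irreducible *pieces* of size one (*atoms*) or two. On a piece of size two, each of $X,Y,Z$ has two distinct eigenvalues.

*(iv) Marks.* Give a piece the mark X if it contains $x_-$ or $x_l$, the mark Y if it contains $y_l$, and the mark Z if it contains $z_s$. Every piece is marked, since $px_s+qy_s<w$. The atoms with exactly one mark are

$$\text{X: }(x_l,y_s,z_l)\text{ or }(x_-,y_s,z_-),\qquad\text{Y: }(x_s,y_l,z_l),\qquad\text{Z: }(x_s,y_s,z_s). \tag{11}$$

A piece of size two has all three marks unless its spectra are $\{x_-,x_s\}$, $\{y_s,y_l\}$, $\{z_-,z_l\}$. We call such a piece *exceptional*. It has marks X and Y, and satisfies $z_l\le px_s+qy_l$.

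The function $xe^{w/x}$ decreases on $(0,w]$ and increases on $[w,\infty)$. Since $p+q<1$, a Z atom in (11) has $z_s<\max(x_s,y_s)$, and $z_l\le px_s+qy_l$ forces $y_l>z_l$. The X atoms are handled by symmetry and by (10). Therefore

$$\begin{aligned}
\text{X atom or exceptional piece}\ &\Rightarrow\ \xi>\zeta,\\
\text{Y atom or exceptional piece}\ &\Rightarrow\ \eta>\zeta,\\
\text{Z atom}\ &\Rightarrow\ \min(\xi,\eta)<\zeta.
\end{aligned} \tag{12}$$

Here and below, an X, Y or Z atom means one listed in (11).

*(v) Pieces on the same level share no mark.* If two pieces are unitarily equivalent, rescale one by $1+\epsilon$ and the other by $1-\epsilon$. Since $x^2f_\xi'(x)=wx-x^2$, the second derivative of $L$ is $2(p\|X\|^2+q\|Y\|^2-\|Z\|^2)$, evaluated on one piece. This is positive, contradicting (6).

If they are inequivalent, take Hermitian $\delta X,\delta Y$ that couple them through off-diagonal blocks $K_X,K_Y$. Use primes for the second piece, and let $\Pi_X$ be the orthogonal projection onto $\{K:XK=KX'\}$, and similarly for $Y,Z$. In (7) only pairs of equal eigenvalues contribute, so only

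$$\big(\Pi_XK_X,\ \Pi_YK_Y,\ \Pi_Z(pK_X+qK_Y)\big)$$

matters. This triple can be prescribed freely in the three ranges. Indeed, a triple $(M_X,M_Y,M_Z)$ orthogonal to all its values has $M_X=-pM_Z$ and $M_Y=-qM_Z$. Then $M_Z$ intertwines both $X$ and $Y$, and vanishes by Schur's lemma. A shared mark is a shared eigenvalue with $f_\xi'<0$, $f_\eta'<0$ or $f_\zeta'>0$. Making only that component nonzero contradicts (6).

*(vi) Pieces on different levels share no mark.* Let the upper piece have level $w$, size $m$, and $\nu$ negative eigenvalues of $X$. Let the lower piece have level $w'<w$, size $m'$, and $\ell_X,\ell_Y,\ell_Z$ large eigenvalues.

Couple the pieces by a Hermitian perturbation with $\delta Z=0$. Then (6) and (7) give $A^{-1}+B^{-1}\ge0$ for $A(K)=p(XK-KX')$ and $B(K)=q(YK-KY')$. An upper eigenvalue is less than a lower one exactly when the upper one is negative or the lower one is large. Hence $n_-(A)=\nu m'+(m-\nu)\ell_X$, and (9) becomes

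$$(m-\nu)(\ell_Z-\ell_X)=m\,\ell_Y. \tag{13}$$

If $\nu>0$, this forces $\ell_Y=0$, and (10) gives $\ell_X=0$. If $\nu=0$, then $\ell_Z=\ell_X+\ell_Y$. In both cases the lower piece is in the list (11) or is exceptional. Moreover, $\nu=0$ if the lower piece has mark Y.

For each triple of root branches in (11), put $\gamma(w)=z-px-qy$. We claim that

$$\gamma(w')\le0\ \Rightarrow\ \gamma(w)<0\quad\text{for all }w>w'\text{ in the domain of }\gamma. \tag{14}$$

It suffices to show that $\gamma$ is strictly decreasing near each of its zeros. With $r=1-p-q>0$, the relation $dx/dw=x/(w-x)$ gives

$$\frac{\gamma'(w)}w=\frac1{w-z}-\frac p{w-x}-\frac q{w-y}-\frac rw.$$

At a zero, $w-z=p(w-x)+q(w-y)+rw$. For $(x_s,y_s,z_s)$ and $(x_-,y_s,z_-)$ the denominators are positive, so $\gamma'<0$ by strict convexity of $1/t$. For $(x_l,y_s,z_l)$ we have $p(w-x)<w-z<0$, so $1/(w-z)<p/(w-x)$ and again $\gamma'<0$. The fourth triple is symmetric to this one. If the zero is the endpoint of the domain, where two roots merge, the same relations show that every divergent term tends to $-\infty$. This proves (14).

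A lower atom has $\gamma(w')=0$ for its own triple, and an exceptional piece has $\gamma(w')\le0$ for $(x_s,y_l,z_l)$. On the upper piece, monotonicity of eigenvalues gives:

- $z_l\ge px_l+qy_s$ if it contains $x_l$;
- $z_-\ge px_-+qy_s$ if it contains $x_-$;
- $z_l\ge px_s+qy_l$ if it contains $y_l$ and $\nu=0$;
- $z_s\ge px_s+qy_s$ if it contains $z_s$ (when $\nu>0$, $z_s$ and $x_s$ are the top eigenvalues).

So a shared mark gives $\gamma(w)\ge0$, contradicting (14). The only case not covered is the mark X above an exceptional piece, and this is excluded by $\nu=0$ and (10).

*(vii) The kernel of $W$.* Suppose the blocks of $X,Y,Z$ on $\ker W$ are not all zero, and let their ranks be $r_X,r_Y,r_Z$. The dilation of the first block has eigenvalue $\xi$ with multiplicity $r_X$, and otherwise $0$ and $-\xi$. The other two are similar. The couplings of these dilations to a piece are unrestricted, so the derivation of (13) applies with $w'=0$. It gives $(m-\nu)(r_Z-r_X)=m\,r_Y$ for every piece.

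Suppose $r_Y>0$. Since $r_Z\le r_X+r_Y$, every piece has $\nu=0$, and $r_Z=r_X+r_Y$. Weyl's inequality for singular values then gives $\zeta\le q\eta$. If also $r_X>0$, it gives $\zeta\le p\xi$. By (10) and the sentence after it, every piece would then be a Z atom, contradicting (12).

So only one of $r_X,r_Y$ is nonzero. We may assume it is $r_X$, because otherwise all pieces have $\nu=0$ and $X,Y$ can be exchanged. Then $\zeta=p\xi$, so by (10) no piece has mark X. The block consists of $r_X$ copies of the atom $(\xi,0,\zeta)$, and the rescaling in (v) shows $r_X=1$. We count it as an X atom, and (12) still holds.

*(viii) Conclusion.* The pieces have disjoint, nonempty sets of marks. Three pieces would have to be an X, a Y and a Z atom. A piece of size two could have a companion only if it is exceptional and the companion is a Z atom. Both possibilities contradict (12). The sizes of all pieces therefore add up to at most two. ∎

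Example 3: For an equal superposition of two orthogonal states with one ebit each, Refs. [1–3] give $E(\Gamma)\le4$. The exact supremum is $3$, from $C_1=C_2=0$ and $C_3=1$.

Unequal weights can require $C_2\ne0$. Let $\Gamma=a\psi_1+b\psi_2$ with $a,b>0$, where $\psi_1$ is a product state orthogonal to $\psi_2$. If $b\le a$, Theorem 2 with $t_1=1$ and $t_2=b^2/a^2$ gives $E(\Gamma)\le h_2(b^2)+b^2E(\psi_2)$, the value for biorthogonal states [1]. If $b>a$, this inequality is false. For small $C_2=C>0$, condition (4) allows

$$C_3=1-\big(b\sqrt{1-C}-a\big)^2=2ab+b(b-a)C+O(C^2).$$

Then $E(\Gamma)-h_2(b^2)$ is of order $C$, while $E(\psi_2)=O(C^2\log(1/C))$.

In summary, Theorem 3 gives the optimal upper and lower bounds in the problem of Ref. [1], and hence for the q-squashed entanglement of two parties. For more parties it applies to each single-party entropy, so the triple of values $E^{\rm q}_{\rm sq}/N$ lies in the convex hull of the region (4). Theorems 1 and 2 hold for any number of terms and parties and are optimal in the cases stated. We have not determined the full region for three or more terms or parties, nor the optimal upper bound on $E_g$ for general data.

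---

[1] N. Linden, S. Popescu and J. A. Smolin, Phys. Rev. Lett. **97**, 100502 (2006).

[2] G. Gour, Phys. Rev. A **76**, 052320 (2007).

[3] G. Gour and A. Roy, *Entanglement of subspaces in terms of entanglement of superpositions*, arXiv:0711.1344.

[4] W. Song, N.-L. Liu and Z.-B. Chen, *Bounds on the multipartite entanglement of superpositions*, arXiv:0706.1598.

[5] M. Demianowicz, G. Rajchel-Mieldzioć and R. Augusiak, *Simple sufficient condition for subspace to be completely or genuinely entangled*, arXiv:2107.07530.

[6] J. Niset and N. J. Cerf, *Tight bounds on the concurrence of quantum superpositions*, arXiv:0705.4650.

[7] D. Cavalcanti, M. O. Terra Cunha and A. Acín, *Multipartite entanglement of superpositions*, arXiv:0705.2521.

[8] M. Nanda and D. Wang, *An uncertainty principle for entanglement*, arXiv:2609.39126.

[9] T.-C. Wei and P. M. Goldbart, Phys. Rev. A **68**, 042307 (2003).

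[10] D. Yang, K. Horodecki, M. Horodecki, P. Horodecki, J. Oppenheim and W. Song, IEEE Trans. Inf. Theory **55**, 3375 (2009).

[11] M. P. Olson, Proc. Amer. Math. Soc. **28**, 537 (1971).

[12] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[13] R. Bhatia, *Matrix Analysis* (Springer, 1997).

[14] P. R. Halmos, Trans. Amer. Math. Soc. **144**, 381 (1969).
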